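\documentclass[12pt]{article}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{titlepage}
\vspace*{1in}
\begin{center}
{\bf\Large Exact Gravitational Aharonov-Casher Effect\\[4pt]
in a Curved Exterior}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5in}
\begin{center}
\begin{minipage}{5in}
\begin{center}{\large\bf Abstract}\end{center}
{\small A spin that encircles a massive rod acquires, to first order in $G$, a
topological phase. The known exact examples of this effect are cosmic strings,
whose exterior is flat. We determine the static exteriors in which the phase of
a point-like particle moving in a symmetry plane is topological to all orders in
$G$ and in the velocity. In vacuum this happens if and only if $g_{00}^{1/4}$ is
harmonic on the plane. We obtain the attracting axisymmetric solution
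explicitly; its source is a tapered rod. We also construct non-singular,
asymptotically flat solutions with any number of rods, which obey the dominant
energy condition and for which the weak-field formula has no corrections. For
uniform rods of any cross-section we prove that an exact non-trivial effect
requires the flat exterior of a cosmic string.}
\end{minipage}
\end{center}
\end{titlepage}

\section{Introduction}

A charge that encircles a solenoid acquires the Aharonov-Bohm (AB) phase
\cite{ab}. Aharonov and Casher (AC) \cite{ac} found a dual phase, acquired by a
neutral magnetic moment that encircles a line of charge. In neither case is the
particle accelerated, and the phase depends on the path only through its winding
number.

Both effects have gravitational counterparts. For the AB effect the solenoid is
replaced by a rotating cylinder. This analog is known to survive in the full
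non-linear theory, even when the exterior is curved \cite{stachel}. The AC
analog was found by Reznik \cite{reznik}, and also by Anandan \cite{anandan1}.
In linearized gravity, a particle that winds $n$ times around a rod of mass
$\mu$ per unit length, with spin $J$ along the rod, collects the phase
\beq
\Phi={8\pi nG\mu J\over\hbar c^2}.
\label{weak}
\eeq
Reznik observed that the effect becomes force-free when the Newtonian pull is
cancelled by a second potential. Both authors also obtained (\ref{weak}) exactly
for a cosmic string, where it expresses the holonomy of a cone \cite{cone}.
Later exact results allow a more general string with torsion \cite{anandan2},
but the exterior is still flat. In curved static fields the spin dynamics is
known exactly \cite{obukhov,jonsson}, and holonomies of circular orbits have
been computed \cite{bini}, but these depend in general on the orbit. As far as
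we know, it has not been decided whether a source that {\it attracts} can
produce an exactly topological AC phase in the empty space around it.

We shall show that it can, and find the fields that do so. Our setting is a
point-like test particle, treated to first order in its spin, which moves in a
reflection plane of a static space-time. No expansion in $G$ or in the velocity
is made. In vacuum the phase is topological if and only if $g_{00}^{1/4}$ is
harmonic on the plane, and the solutions near the plane are parametrized by two
harmonic functions. The attracting axisymmetric solutions extend to the whole
exterior of a line source. We also build regular sources of finite size for
which (\ref{weak}) is an exact equality. On the other hand, for uniform rods of
any number and cross-section, a non-trivial exact effect occurs only in a cosmic
string exterior. For the rod of \cite{reznik,anandan1}, path independence fails
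at order $G^2$. All these results extend to the case in which the compensating
potential itself gravitates.

Some of our tools are familiar. The optical metric and its relation to
gyroscopes are described in \cite{optical,jonsson}. Its Gaussian curvature was
applied to lensing by Gibbons and Werner \cite{gw}, who found a conical optical
geometry inside the matter of a singular isothermal sphere. The reduction of a
constraint to Laplace's equation in Section 2 is a timelike version of the
device used for time-symmetric initial data \cite{bl}.

Section 2 gives the exact phase and the condition for it to be topological.
Section 3 solves this condition, and Section 4 supplies regular sources. Section
5 treats uniform rods and the relation to cosmic strings and to
2+1-dimensional gravity. From here on $c=G=\hbar=1$.

\section{Exact Spin-Mass Interaction}

We write a static metric as
\beq
ds^2=e^{2\psi}dt^2-h_{ij}dx^idx^j
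=e^{2\psi}\bigl(dt^2-\hat h_{ij}dx^idx^j\bigr),
\label{static}
\eeq
where $\hat h=e^{-2\psi}h$ is the optical metric. A particle of mass $M$ at rest
has energy $Me^\psi$. Following \cite{reznik} we cancel the attraction by a
second potential. We choose a Lorentz scalar, which exerts no torque and simply
makes the mass depend on position (as in the description of guided motion in
\cite{mieling}). Cancellation requires
\beq
M=me^{-\psi},\qquad m={\rm const}.
\eeq

Such a potential can be supplied by a massless scalar field $\chi$ whose sources
lie in the rods. Indeed, $R_{00}=0$ is the wave equation for $\psi$, so we may
take $\chi=\sqrt{(k-1)/4\pi}\,\psi$ with a constant $k$ \cite{buchdahl}. Outside
the matter the field equations are then
\beq
R_{\mu\nu}=2(k-1)\,\partial_\mu\psi\,\partial_\nu\psi .
\label{einstein}
\eeq
In terms of $\tilde h=e^{2\psi}h$ they read
$\tilde R_{ij}=2k\,\partial_i\psi\,\partial_j\psi$ and $\tilde\nabla^2\psi=0$.
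We allow $1\le k\le2$. The value $k=1$ is the limit in which the compensating
field is a test field and the exterior is a vacuum.

The Dirac operator is conformally covariant. With $\hat\Psi=e^{3\psi/2}\Psi$,
the equation $(i\gamma^\mu\nabla_\mu-M)\Psi=0$ is therefore equivalent to
\beq
(i\hat\gamma^\mu\hat\nabla_\mu-m)\hat\Psi=0,
\eeq
the equation for a constant mass in the product metric $dt^2-\hat h$. In the
point-particle (WKB) limit a Dirac particle follows a geodesic and its spinor is
parallel transported \cite{audretsch}. Hence our particle moves along a geodesic
of $\hat h$ with constant speed, and its rest-frame spin is parallel transported
by $\hat h$, whatever that speed may be. The same holds for a classical spin,
since Fermi-Walker transport is conformally invariant \cite{jonsson}.

Let the field be symmetric under a reflection $z\to-z$. The plane $P$ given by
$z=0$ is totally geodesic. A particle launched in $P$ stays in it, and the
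normal component $J$ of its spin is conserved. In isothermal coordinates on $P$,
\beq
\hat h=e^{2w}(dx^2+dy^2).
\eeq
Transport around a loop ${\cal C}\subset P$ rotates the spin about the normal by
the angle
\beq
\Theta=\oint_{\cal C}(w_y\,dx-w_x\,dy),
\label{theta}
\eeq
where subscripts denote derivatives. A state with $\vec J=J\hat z$ is thus
multiplied by $e^{-i\Phi}$, where\footnote{For two free beams that meet again,
$\cal C$ is one path followed by the reverse of the other. If the particle is
instead steered around a smooth loop by torque-free forces, at constant energy
$E$, it also undergoes Thomas precession through the angle
$-(E/m-1)\oint\hat\kappa\,d\hat l$, with $\hat\kappa$ the optical geodesic
curvature \cite{jonsson}. Since $\oint\hat\kappa\,d\hat l=2\pi n_t-\Theta$,
where $n_t$ is the turning number of the loop, the total angle is unchanged by
smooth deformations exactly when $\Theta$ is.}
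\beq
\Phi=J\Theta=\oint_{\cal C}\vec A\cdot d\vec x,\qquad
\vec A=-\vec J\times\vec\nabla w .
\label{phase}
\eeq
This is the exact AC vector potential. Its flux through an element of optical
area $d\hat A$ is $J\hat K\,d\hat A$, where $\hat K$ is the Gaussian curvature
of $\hat h$ on $P$. We call the phase {\it topological} in a connected
matter-free region $\Omega\subset P$ if it does not change when $\cal C$ is
deformed within $\Omega$. This is equivalent to $\hat K=0$ in $\Omega$. The
spin-curvature force, which is the Lorentz force of $\vec A$, then vanishes as
well.

We now compute $\hat K$ from the field equations. Let $K$, $\Delta$ and $dA$ be
the curvature, Laplacian and area element of $h$ on $P$. The hypersurface swept
out by $P$ has no extrinsic curvature. The Gauss equation therefore gives for
the normal-normal component of the Einstein tensor
\beq
G_{\hat z\hat z}=\Delta\psi+|\nabla\psi|^2-K
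=-8\pi\tau-(k-1)|\nabla\psi|^2 .
\label{constraint}
\eeq
Here $\tau=-T_{\hat z\hat z}$ is the tension of the matter across $P$, and the
last term is due to $\chi$. Since $\hat K\,d\hat A=(K+\Delta\psi)\,dA$, we find
\beq
\hat K\,d\hat A=\bigl(2\Delta\psi+k|\nabla\psi|^2+8\pi\tau\bigr)\,dA .
\label{khat}
\eeq
If $\cal C$ bounds a regular disc $D$ with outward normal $\vec n$, then
\beq
\Phi=8\pi J(\lambda+T)+kJ\int_D|\nabla\psi|^2dA ,
\label{gauss}
\eeq
where
\beq
\lambda={1\over4\pi}\oint_{\cal C}\vec n\cdot\nabla\psi\,dl,\qquad
T=\int_D\tau\,dA .
\eeq
Equation (\ref{gauss}) is exact and contains both of the known results. A weak,
stress-free rod has $\lambda=\mu$ and $T=0$, while a cosmic string has
$\psi=0$ and $T=\mu$. The last term is of second order, and it is spread over
the region in which the particle moves.

Outside the matter, the right hand side of (\ref{khat}) equals
$(4/k)F^{-1}\Delta F\,dA$, with
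\beq
F=e^{k\psi/2}=(g_{00})^{k/4}.
\eeq
We conclude that {\it the phase is exactly topological in $\Omega$ if and only
if}
\beq
\Delta F=0\quad\hbox{\it in }\Omega .
\label{criterion}
\eeq

\section{Topological Effect in a Curved Exterior}

In two dimensions Laplace's equation is conformally invariant. Whenever the
phase is topological, the metric induced at $z=0$ is therefore
\beq
ds^2|_P=F^{4/k}\bigl[dt^2-e^{2w}(dx^2+dy^2)\bigr],
\label{data}
\eeq
where $w$ and $F>0$ are ordinary harmonic functions of $x$ and $y$.

Conversely, let any two such functions be given on a plane domain $\Omega$. We
use the analytic Cauchy problem for the Einstein-scalar system \cite{wald}. In
Gaussian coordinates based on a non-null hypersurface, the tangential Einstein
equations and the scalar equation can be solved for the second normal
derivatives. By the Cauchy-Kovalevskaya theorem, analytic data have a unique
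analytic development near the hypersurface. If the data obey the constraints,
the Bianchi identities imply the remaining Einstein equations. The argument
applies to timelike as well as spacelike hypersurfaces.

As data we take (\ref{data}) and $\chi=\sqrt{(k-1)/4\pi}\,(2/k)\ln F$, with zero
normal derivatives. The momentum constraints hold trivially. The last constraint
is (\ref{khat}) with $\tau=0$, and both of its sides vanish. By uniqueness, the
solution inherits time translation, time reversal and reflection in $P$ as
symmetries, so it has the form (\ref{static}). Both $\chi$ and
$\sqrt{(k-1)/4\pi}\,\psi$ solve the wave equation with the same data. They are
thus equal, and (\ref{einstein}) holds.

Hence {\it every harmonic pair $(w,F)$ with $F>0$ determines near $\Omega$ a
unique analytic static exterior with an exactly topological phase, and all such
exteriors arise in this way.} The space-time is curved wherever $\nabla F\ne0$.
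For $k>1$ this is clear from (\ref{einstein}). For $k=1$ the tidal tensor
$e^{-\psi}\nabla_i\nabla_je^\psi$ is traceless, so its normal component is
$-e^{-\psi}\Delta e^{\psi}=-{1\over2}|\nabla\psi|^2\ne0$.

For example, let $\rho_j=|\vec x-\vec x_j|$, and choose
\beq
w=-4\sum_j\mu_j\ln\rho_j,\qquad F=1+k\sum_j\mu_j\ln\rho_j .
\label{multi}
\eeq
A loop in the region $F>0$ that winds $n_j$ times around $\vec x_j$ has the
phase
\beq
\Phi=8\pi J\sum_jn_j\mu_j ,
\label{exact}
\eeq
with no restriction on the size of the $\mu_j$.

So far the solution is known only near $P$. With axial symmetry we can find it
everywhere. We use Weyl's form \cite{exact}
\beq
ds^2=e^{2\psi}dt^2-e^{-2\psi}\bigl[e^{2\gamma}(d\rho^2+dz^2)
+\rho^2d\theta^2\bigr],
\label{weyl}
\eeq
for which (\ref{einstein}) becomes
\beq
(\rho\psi_\rho)_\rho+(\rho\psi_z)_z=0,\qquad
\gamma_\rho=k\rho(\psi_\rho^2-\psi_z^2),\qquad
\gamma_z=2k\rho\,\psi_\rho\psi_z .
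\label{weyleq}
\eeq
Put $u(\rho)=\rho\,\psi_\rho(\rho,0)$, so that $\rho\gamma_\rho=ku^2$ on $P$. A
circle in $P$ has optical circumference $2\pi\hat\rho$, with
$\hat\rho=\rho e^{-2\psi}$, and the radial optical length is
$d\hat l=e^{\gamma-2\psi}d\rho$. Its rotation angle is
\beq
\Theta(\rho)=2\pi\Bigl(1-{d\hat\rho\over d\hat l}\Bigr)
=2\pi\bigl[1-e^{-\gamma}(1-2u)\bigr].
\label{circle}
\eeq
The phase is topological when this is constant, that is, when
\beq
2\rho\,u'=-ku^2(1-2u).
\label{ode}
\eeq

The field attracts if $u>0$, and $\Theta<2\pi$ if $u<{1\over2}$. In this range
we set $u=1/[2(1+W)]$ with $W>0$. Then (\ref{ode}) reads
$\rho W'={k\over4}W/(1+W)$, and its general solution is
\beq
u={1\over2(1+W)},\qquad We^W=(\rho/\ell)^{k/4},
\label{lambert}
\eeq
with $\ell$ a constant length. Thus $W$ is the principal branch of Lambert's
function \cite{lambert}. Integrating once more, and absorbing one constant in
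the scale of the coordinates, we get on $P$
\beq
\psi={2\over k}\ln W,\qquad e^\gamma={W\over\alpha(1+W)},\qquad
\hat\rho=\ell e^{4W/k},
\label{onplane}
\eeq
where $\alpha>0$ is a second constant. Consequently
\beq
ds^2|_P=\Bigl({k\over4}\ln{\hat\rho\over\ell}\Bigr)^{4/k}
\Bigl(dt^2-{d\hat\rho^2\over\alpha^2}-\hat\rho^2d\theta^2\Bigr).
\label{cone}
\eeq
If we write $\alpha=1-4\mu$, every loop in $P$ has exactly the phase
(\ref{weak}).

It remains to continue $\psi$ off the plane. This is a Cauchy problem for
Laplace's equation, which need not have a global solution. We show that here it
does, and that its source is a positive line density. The potential of a bounded
even density $\sigma(z)$ on the axis is
\beq
\psi=\psi_0+\int_{-\infty}^\infty\sigma(z')
\biggl[{1\over\sqrt{\ell^2+z'^2}}-{1\over\sqrt{\rho^2+(z-z')^2}}\biggr]dz' .
\label{potential}
\eeq
The bracket is $O(z'^{-2})$, so the integral converges. It is even in $z$ and
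harmonic for $\rho>0$. We need
\beq
\int_{-\infty}^\infty{\rho^2\,\sigma(z)\,dz\over(\rho^2+z^2)^{3/2}}=u(\rho),
\label{inteq}
\eeq
and we claim that this is solved by
\beq
\sigma(z)={1\over2\sqrt2\,\pi}\int_{-\pi/2}^{\pi/2}
u\bigl(|z|e^{i\beta}\bigr)\,{e^{-i\beta/2}\over\sqrt{\cos\beta}}\,d\beta .
\label{sigma}
\eeq

To verify the claim, continue $W$ analytically to $|\arg\rho|<\pi$. From
(\ref{lambert}), $\arg W+{\rm Im}\,W={k\over4}\arg\rho$. The two terms on the
left have the same sign and $k\le2$, so $|\arg W|\le{1\over2}|\arg\rho|$. In
particular ${\rm Re}\,W>0$ and $|W|\le|\rho/\ell|^{k/4}$. It follows that
\beq
|u|\le{1\over2},\qquad|\arg u|\le{1\over2}|\arg\rho|,\qquad
\Bigl|u-{1\over2}\Bigr|\le{1\over2}\min\bigl(1,|\rho/\ell|^{k/4}\bigr).
\label{bounds}
\eeq

Suppose first that $u$ is replaced by a power $\rho^p$ with
$-1<{\rm Re}\,p<2$, and let $B_p=B({1+p\over2},1-{p\over2})$ be Euler's beta
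function. Cauchy's beta integral \cite{gr} and Euler's integral give
\beq
\int_{-\pi/2}^{\pi/2}{e^{i(p-1/2)\beta}\over\sqrt{\cos\beta}}\,d\beta
={2\sqrt2\,\pi\over B_p},\qquad
\int_{-\infty}^\infty{\rho^2|z|^p\,dz\over(\rho^2+z^2)^{3/2}}=B_p\,\rho^p .
\eeq
Thus (\ref{sigma}) yields $\sigma=|z|^p/B_p$, and (\ref{inteq}) holds.

For the actual $u$, fix $0<p_0<k/4$. By (\ref{bounds}),
$\rho^{-p_0}(u-{1\over2})$ is an analytic function of $\ln\rho$ in the strip
$|{\rm Im}\ln\rho|<\pi$, and it decays exponentially and uniformly at both ends.
Shifting the contour shows that its Fourier transform $\tilde u(\nu)$ is
$O(e^{-3\pi|\nu|/4})$. Therefore
\beq
u(\rho)={1\over2}+\int_{-\infty}^\infty\tilde u(\nu)\,\rho^{p_0+i\nu}d\nu,
\qquad|\arg\rho|\le{\pi\over2}.
\eeq
In this sector $|\rho^{p_0+i\nu}|\le|\rho|^{p_0}e^{\pi|\nu|/2}$. The integrals
over $\nu$, $\beta$ and $z$ converge absolutely and may be interchanged, so
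(\ref{inteq}) follows from the case of a power.

The density (\ref{sigma}) is real, by the symmetry $\beta\to-\beta$, and bounded,
by the first inequality in (\ref{bounds}). By the second, the argument of the
integrand is at most $|\beta|<\pi/2$ in modulus, so $\sigma>0$. From the
behavior of $W$ at zero and infinity,
\beq
\sigma(0)={1\over4},\qquad
\sigma(z)\sim{1\over k\ln(|z|/\ell)}\quad(|z|\to\infty).
\eeq
Finally, $\gamma$ is obtained from (\ref{weyleq}) by a line integral in the
simply connected half-plane $\rho>0$. The additive constants in $\psi$ and
$\gamma$ are fixed by (\ref{onplane}). The continuation is unique, because an
even harmonic function is determined by its values on $P$.

We have shown that {\it the attracting Weyl fields with an exactly topological
phase and $\Theta<2\pi$ form a single family, with parameters $\ell$ and
$\alpha$. Each is regular for all $\rho>0$, and is generated by a rod of
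positive Weyl density that tapers logarithmically.}

\section{Regular Sources}

A singular line does not tell us whether reasonable matter can produce the
effect, nor whether the constants $\mu_j$ are masses. We now answer both
questions for rods of small but finite density. The rods will cross a cavity in
a solid body. We use a small parameter to control inequalities inside the
matter, but the field in the cavity will be exact.

Choose disjoint closed discs $D_j$, with centers $\vec x_j$, in the interior of
a disc of radius $b$ about the origin. Let $\Omega$ be the region between the
small discs and the large circle. Put $\mu_j=\epsilon\bar\mu_j$, with fixed
$\bar\mu_j>0$. Let $U_0(x,y)$ be the Newtonian potential of infinite homogeneous
rods with cross-sections $D_j$ and linear densities $\bar\mu_j$. Outside the
rods $U_0=2\sum\bar\mu_j\ln\rho_j$. For any potential $U$ we write
\beq
g[U]=(1+2\epsilon U)\,dt^2-(1-2\epsilon U)(dx^2+dy^2+dz^2).
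\eeq

We begin with the cavity. The data (\ref{multi}) are analytic in
$(x,y,\epsilon)$ near the compact set $\bar\Omega\times\{0\}$. Apply the
Cauchy-Kovalevskaya theorem with $\epsilon$ as an extra variable. It gives an
exact solution, analytic also in $\epsilon$, on a neighborhood of
$\bar\Omega\times[-d,d]$, where $0<d<b$ is independent of $\epsilon$ for small
$\epsilon$. At $\epsilon=0$ this solution is flat, and its first order term
solves the linearized Cauchy problem. To first order, $g[U_0]$ solves the same
problem once it is brought to Gaussian form by the new coordinates
\beq
\vec x+{1\over2}\epsilon z^2\vec\nabla U_0,\qquad z-\epsilon zU_0 ,
\eeq
which agree with the old ones on $P$. By uniqueness, the exact solution in the
coordinates $(\vec x,z)$ is
\beq
g[U_0]+\epsilon^2q_{\rm in},
\label{inner}
\eeq
where $q_{\rm in}$ is static, reflection symmetric, and smooth in position and
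in $\epsilon$. Let $\cal E$ be the solid ellipsoid with semi-axes $b,b,d$. The
cavity $V$ is $\cal E$ with the rods removed.

Next we choose the body. Let $r$ be the Euclidean distance from the origin, and
let the body $\cal B$ be the ball $r\le3b$ with $V$ removed. Define
\beq
U=f(r)\,(U_0+\delta^2)+CU_s .
\eeq
Here $\delta$ is the Euclidean distance from $\cal E$, and $f$ is a smooth
function equal to 1 for $r\le2b$ and to 0 for $r\ge3b$. The function $U_s$ is
the potential of the shell $2b<r<3b$ with unit density, normalized to vanish for
$r\le2b$. Since $\cal E$ is convex,
$\nabla^2\delta^2=2+2\delta\nabla^2\delta\ge2$ outside $\cal E$. Also
$\nabla^2U_0$ is a positive constant in each rod and zero elsewhere. We take $C$
so large that $\nabla^2U\ge1$ in the shell. Then $U$ has continuous first and
bounded second derivatives, and
\beq
U=U_0\ \ {\rm in}\ V,\qquad\nabla^2U\ge c_0>0\ \ {\rm in}\ {\cal B},\qquad
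U=c_1-{c_2\over r}\ \ {\rm for}\ r\ge3b .
\label{lower}
\eeq

For $r\ge3b$ we use the spherical solution of (\ref{einstein}) \cite{jnw},
\beq
\psi=\epsilon c_1+{1\over\sqrt k}\ln{r-r_0\over r+r_0},\qquad
h_{ij}=e^{-2\psi}\Bigl(1-{r_0^2\over r^2}\Bigr)^2\delta_{ij},
\eeq
with $r_0={1\over2}\sqrt k\,\epsilon c_2$. For $k=1$ this is the Schwarzschild
metric. It has the form $g[c_1-c_2/r]+\epsilon^2q_{\rm out}$.

The tensors $q_{\rm in}$ and $q_{\rm out}$ are smooth on disjoint neighborhoods
of $\bar V$ and of $\{r\ge3b\}$. Multiply them by fixed reflection symmetric
cutoff functions, equal to 1 on these two sets, and call the sum $q$. The metric
\beq
g=g[U]+\epsilon^2q
\eeq
is defined on all of space and is asymptotically flat. It has continuous first
and bounded second derivatives, so its curvature is bounded and there are no
surface layers.

Set $\chi=\sqrt{(k-1)/4\pi}\,\psi$ everywhere, and define the matter tensor by
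Einstein's equations after subtracting the contribution of $\chi$, which is
$O(\epsilon^2)$. Outside $\cal B$ both the matter tensor and the source of
$\chi$ vanish exactly. Inside $\cal B$ the linearized Einstein tensor of $g[U]$
gives, uniformly,
\beq
T_{\hat0\hat0}={\epsilon\over4\pi}\nabla^2U+O(\epsilon^2),\qquad
T_{\hat0\hat\imath}=0,\qquad T_{\hat\imath\hat\jmath}=O(\epsilon^2).
\label{matter}
\eeq
By (\ref{lower}), for small $\epsilon>0$ the density is positive and exceeds all
the stresses. The dominant energy condition therefore holds, and the Bianchi
identities ensure equilibrium. The body is a stressed solid; we have not imposed
an equation of state.

By (\ref{matter}), the proper linear density of the $j$-th rod at $P$ is
$\mu_j+O(\epsilon^2)$. The difference can be removed by adjusting the interior
of the rod. Add $s_jz^2f_j$ to $U$, where $f_j\ge0$ is smooth, even in $z$,
supported inside the rod within $\cal E$, and positive at $\vec x_j$. Then
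\beq
{1\over\epsilon}\int_{D_j}T_{\hat0\hat0}\,dA
=\bar\mu_j+{s_j\over2\pi}\int_{D_j}f_j\,dx\,dy+O(\epsilon).
\eeq
The left hand side is smooth in $(\epsilon,s_j)$. By the implicit function
theorem it equals $\bar\mu_j$ for some $s_j=O(\epsilon)$. This changes
(\ref{matter}) only at order $\epsilon^2$, and it leaves the cavity untouched.

Thus {\it for any arrangement of rods, and all sufficiently small
$\epsilon>0$, there is a non-singular, asymptotically flat static space-time
obeying the dominant energy condition, in which every loop in $\Omega$ has
exactly the phase (\ref{exact}). The constant $\mu_j$ is exactly the proper mass
per unit length of the $j$-th rod where it crosses the plane.} The particle
moves through a curved region free of matter, and its speed is arbitrary.

\section{Uniform Rods, Cosmic Strings and 2+1 Gravity}

None of the curved examples constructed above is invariant under translations
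along the rods. To see why, consider first a uniform circular rod. Its exterior
is the Levi-Civita solution of (\ref{weyleq}), with $u=2\sigma$ constant and
$e^\gamma\propto\rho^{4k\sigma^2}$. Equation (\ref{circle}) gives
\beq
2\pi-\Theta(\rho_2)=\bigl(2\pi-\Theta(\rho_1)\bigr)
\Bigl({\rho_1\over\rho_2}\Bigr)^{4k\sigma^2}.
\eeq
For a weak, stress-free rod $\sigma\simeq\mu$, and the phases of two circles
differ at leading order by
\beq
\Phi(\rho_2)-\Phi(\rho_1)\simeq8\pi k\mu^2J\ln{\rho_2\over\rho_1}.
\eeq
The agreement between the rod and the cosmic string found in \cite{reznik} is
therefore confined to first order.

We now show that no choice of cross-section, and no arrangement of parallel
sources, can repair this. A static field that is invariant under translations
and reflections of $z$ can be written as
\beq
ds^2=e^{2\psi}dt^2-X^2e^{-2\psi}dz^2-h_{ab}dx^adx^b ,
\eeq
where $a,b=1,2$, and $\psi$, $X>0$ and $h_{ab}$ depend only on $x^a$. The $tt$
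and $zz$ components of (\ref{einstein}) are equivalent to
\beq
\Delta X=0,\qquad\nabla\cdot(X\nabla\psi)=0 .
\label{uniform}
\eeq
Assume that the phase is topological in $\Omega$. Combining (\ref{uniform}) with
$2\Delta\psi+k|\nabla\psi|^2=0$, we get
\beq
kX|\nabla\psi|^2=2\,\nabla X\cdot\nabla\psi .
\label{eikonal}
\eeq
If $X$ is constant, so is $\psi$, and then $K=0$. This is the flat exterior of a
system of cosmic strings.

If $X$ is not constant, its critical points are isolated, and we may deform
$\cal C$ to avoid them. Near $\cal C$ we use $X$ and its harmonic conjugate $Y$
as local coordinates. Although $Y$ may be multivalued, $dY$ is not. The metric
takes the form (\ref{weyl}) with $(\rho,z,\theta)$ replaced by $(X,Y,z)$. On $P$
we have $\hat h=e^{2v}(dX^2+dY^2)$, with $v=\gamma-2\psi$.

Equation (\ref{eikonal}) says that $(1-kX\psi_X)^2+(kX\psi_Y)^2=1$. There is
therefore an angle $\omega$, with $e^{i\omega}$ single valued, such that
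\beq
k\psi_X={1-\cos\omega\over X},\qquad k\psi_Y=-{\sin\omega\over X}.
\label{angle}
\eeq
The second equation in (\ref{uniform}) and the identity $\psi_{XY}=\psi_{YX}$
become
\beq
\omega_X\sin\omega-\omega_Y\cos\omega=0,\qquad
\omega_X\cos\omega+\omega_Y\sin\omega={\sin\omega\over X},
\eeq
so that
\beq
d\omega={\sin\omega\over X}\,(\cos\omega\,dX+\sin\omega\,dY).
\label{domega}
\eeq
Inserting (\ref{angle}) in the equations (\ref{weyleq}) for $\gamma$, we also
find
\beq
v_X=-{2\sin^2\omega\over kX},\qquad v_Y={2\sin\omega\cos\omega\over kX}.
\eeq

The frame $(e^{-v}\partial_X,e^{-v}\partial_Y)$ is single valued along $\cal C$.
We may thus use it in (\ref{theta}) to compute the rotation angle up to a
multiple of $2\pi$:
\beq
\Theta\equiv\oint_{\cal C}(v_Y\,dX-v_X\,dY)={2\over k}\oint_{\cal C}d\omega
\pmod{2\pi}.
\eeq
By (\ref{domega}), the derivative of $\omega$ along $\cal C$ is a bounded
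multiple of $\sin\omega$. Hence $\omega$ either is a constant multiple of $\pi$,
or stays strictly between two consecutive multiples of $\pi$. Its total change
is a multiple of $2\pi$, and so it must vanish. The spin returns unrotated, and
the phase factor is the same sign $\pm1$ for all spin states.

We have proved that {\it a translation invariant solution of (\ref{einstein}) of
the above form has an exactly topological phase with
$\Theta\not\equiv0\pmod{2\pi}$ only if it is a flat cosmic string exterior.} The
dependence on $z$ in Sections 3 and 4 cannot be avoided.

Nor can the restriction to a plane be dropped for a freely transported spin.
Path independence for all loops in space would require $\hat h$ to be flat in
three dimensions. But (\ref{einstein}) gives $R(h)=2(k-1)|\nabla\psi|^2$ and
$\nabla_h^2\psi=-|\nabla\psi|^2$, so the scalar curvature of $\hat h$ is
\beq
R(\hat h)=e^{2\psi}\bigl[R(h)+4\nabla_h^2\psi-2|\nabla\psi|^2\bigr]
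=-2(4-k)\,e^{2\psi}|\nabla\psi|^2 .
\eeq
It is negative wherever there is any attraction.

Lastly, the bracket in (\ref{data}), with $w$ given by (\ref{multi}), is the
metric of point masses $\mu_j$ in 2+1-dimensional gravity \cite{djt}. The
compensated particle is insensitive to the factor $F^{4/k}$. It therefore sees
exactly this flat 2+1 geometry, although the surrounding space-time is curved.
Spins $S_j$ can be added to the exterior solutions of Section 3 by the device of
\cite{stachel}, which replaces $dt$ by $dt+4\sum S_j\,d\theta_j$, where
$\theta_j$ is the polar angle about $\vec x_j$. Locally this is a change of
coordinates, so the field equations and the spin transport are unaffected. The
factor $e^{-iEt}$ of a state of energy $E$ now contributes an AB phase, and in
a region free of closed timelike curves the total is
\beq
\Phi=8\pi\sum_jn_j\,(ES_j+J\mu_j).
\eeq
Reznik \cite{reznik} derived this combination of the AB and AC phases for slow
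motion in 2+1-dimensional gravity. Here it holds at any speed, in a curved
3+1-dimensional exterior.

\end{document}
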